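\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\law}{\overset{\mathrm{Law}}{\longrightarrow}}
\newcommand{\ltwo}{\overset{L^2}{\longrightarrow}}

\begin{document}

\begin{center}
{\large\bf A short proof of the central and non-central limit theorems\\
for weighted Hermite variations of fractional Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:} Nourdin, Nualart and Tudor found four asymptotic
regimes for the weighted Hermite variations of order $q\ge2$ of a fractional
Brownian motion. We derive all four from a single $L^2$ estimate, valid for
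every Hurst parameter $H\in(0,1)$. It states that the weight can be frozen on
a coarse grid at the price of one explicit drift term, and it rests on the
Leibniz rule and the Cauchy--Schwarz inequality. The weight needs $q$
derivatives instead of $2q$, and the critical value $H=\frac1{2q}$ is covered
by the same argument.

\medskip
\noindent{\bf Key words:} fractional Brownian motion, weighted Hermite
variation, Wiener chaos, Hermite process.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 60F05, 60G22, 60H07.

\medskip
}

\section{Introduction}

Sums of powers of small increments are among the basic statistics of an
irregular path. When their terms are weighted by a function of the path, they
also describe the errors of numerical schemes for equations driven by it. For
a Gaussian process, it is natural to expand the powers in the Hermite
polynomials $H_q(x)=\frac{(-1)^q}{q!}e^{x^2/2}\frac{d^q}{dx^q}e^{-x^2/2}$.
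Accordingly, let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst
parameter $H\in(0,1)$, fix an integer $q\ge2$, and write
\[
N=2^n,\qquad t_k=k/N,\qquad X_k=N^H(B_{t_{k+1}}-B_{t_k}).
\]
The \emph{weighted Hermite variation} associated with $f:\R\to\R$ is
\[
V_n=V_n^{(q)}(f)=\sum_{k=0}^{N-1}f(B_{t_k})\,H_q(X_k).
\]

The case $f\equiv1$ is classical. The renormalized sums are asymptotically
Gaussian if $H\le1-\frac1{2q}$ (Breuer and Major \cite{BM}), and they are not
if $H>1-\frac1{2q}$ (Dobrushin and Major \cite{DM}, Taqqu \cite{Ta}). Nourdin
\cite{No} showed that a weight produces a further behavior when $q=2$ and
$H<\frac14$. The general result, Theorem \ref{main} below, is due to Nourdin,
Nualart and Tudor \cite{NNT}. They treat small, intermediate and large $H$ by
three separate arguments. Each expands a second moment by the product formula
and up to $2q$ integrations by parts, and then sorts and estimates the
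resulting terms.

Other methods have since been developed for parts of the range of $H$.
\begin{itemize}
\item Nourdin and Nualart \cite{NN} decompose $V_n$ into multiple Skorohod
integrals, and apply a stable limit theorem for such integrals when
$\frac1{4q}<H<\frac12$. Quantitative versions of this approach are given in
\cite{NNP} for $q=2$, and by Ma and Nualart \cite{MN} for any $q$ and
$\frac1{2q}<H<1-\frac1{2q}$.
\item Corcuera, Nualart and Podolskij \cite{CNP} transfer a central limit
theorem to weighted sums when the weight is more regular than a Brownian path.
Here this means $H>\frac12$.
\item Liu and Tindel \cite{LT} use discrete rough paths to treat $H<\frac12$,
for a much larger class of weights.
\end{itemize}

Our purpose is to give one short argument for the whole range. We work under
the condition
\[
(\mathbf A_q)\qquad f\in C^q(\R)\quad\text{and}\quad
\sup_{t\in[0,1]}E|f^{(i)}(B_t)|^4<\infty\quad\text{for }0\le i\le q.
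\]
Let $\rho(j)=\frac12\big(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\big)$, so that
$E[X_kX_l]=\rho(k-l)$. Define $\sigma_{H,q}\ge0$ by
\begin{equation}\label{sigma}
\sigma_{H,q}^2=
\begin{cases}
\frac1{q!}\sum_{j\in\mathbb Z}\rho(j)^q&\text{if }H<1-\frac1{2q},\\[4pt]
\frac{2\log2}{q!}\big(1-\frac1{2q}\big)^q\big(1-\frac1q\big)^q
&\text{if }H=1-\frac1{2q}.
\end{cases}
\end{equation}
Below, $W$ is a standard Brownian motion independent of $B$, and pairs
converge in law in $C[0,1]\times\R$.

\begin{theorem}\label{main}
Let $q\ge2$ and let $f$ satisfy $(\mathbf A_q)$. The following limits hold as
$n\to\infty$.
\begin{description}
\item[1.] If $0<H<\frac1{2q}$, then
\[
2^{nqH-n}\,V_n\ \ltwo\ \frac{(-1)^q}{2^qq!}\int_0^1f^{(q)}(B_s)\,ds.
\]
\item[2.] If $\frac1{2q}<H<1-\frac1{2q}$, then
\[
\big(B,\,2^{-n/2}\,V_n\big)\ \law\
\Big(B,\,\sigma_{H,q}\int_0^1f(B_s)\,dW_s\Big).
\]
\item[3.] If $H=1-\frac1{2q}$, then
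\[
\big(B,\,n^{-1/2}\,2^{-n/2}\,V_n\big)\ \law\
\Big(B,\,\sigma_{H,q}\int_0^1f(B_s)\,dW_s\Big).
\]
\item[4.] If $H>1-\frac1{2q}$, then
\[
2^{nq(1-H)-n}\,V_n\ \ltwo\ \int_0^1f(B_s)\,dZ_s^{(q)},
\]
where $Z^{(q)}$ is the Hermite process of Definition \ref{hermite} and the
integral is a Young integral.
\end{description}
\end{theorem}

\noindent{\bf Remark 1.} The hypothesis $(\mathbf H_q)$ of \cite{NNT} asks for
$2q$ derivatives, with bounded moments of all orders. It implies
$(\mathbf A_q)$.

\medskip
\noindent{\bf Remark 2.} In the August 2009 version of \cite{NNT}, the second
expression in \eqref{sigma} is printed as the value of $\sigma_{H,q}$. It is
the value of $\sigma_{H,q}^2$, as the variance computation in Lemma \ref{clt}
shows.

\medskip
The drift term mentioned in the abstract is
\begin{equation}\label{drift}
T_n=\frac{(-1)^q}{2^qq!}\,N^{-qH}\sum_{k=0}^{N-1}f^{(q)}(B_{t_k}).
\end{equation}
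Once it is subtracted, the threshold $\frac1{2q}$ disappears.

\begin{proposition}\label{extra}
Under $(\mathbf A_q)$, point {\bf 2} holds for every $0<H<1-\frac1{2q}$ if
$V_n$ is replaced by $V_n-T_n$. In particular, for $H=\frac1{2q}$,
\[
\big(B,\,2^{-n/2}\,V_n\big)\ \law\
\Big(B,\,\sigma_{H,q}\int_0^1f(B_s)\,dW_s
+\frac{(-1)^q}{2^qq!}\int_0^1f^{(q)}(B_s)\,ds\Big).
\]
\end{proposition}

The last limit was conjectured in \cite{NNT}. For smoother weights, it was
proved in \cite{NR} when $q=2$ and in \cite{NN} for all $q$.

Several of our ingredients are borrowed. Freezing the weight on coarse blocks
is the device of \cite{NNT}. Lemma \ref{key} is, in substance, the Skorohod
decomposition of \cite[Lemma 2.1]{NN} followed by the $L^2$ case of Meyer's
inequality, although the direct proof given here uses neither. The closest
precedent for our method is the paper of Nualart and Zeineddine \cite{NZ},
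where these tools are combined with blocks to study symmetric odd-power
variations. Lemmas \ref{clt} and \ref{nclt} are classical facts on unweighted
sums, proved here for completeness.

The simplification lies in Proposition \ref{freeze}, which controls the
freezing error in all regimes at once. It applies Lemma \ref{key} a single
time. For $H\le\frac12$, the term carrying all $q$ derivatives of the weight
yields $T_n$. For $H>\frac12$, the bound $N^{2H-2}\le C\rho(j)$, $|j|<N$,
reduces all terms to one, whatever the position of $H$ relative to the
thresholds $1-\frac1{2p}$, $p\le q$. Each point of Theorem \ref{main} then
takes a few lines. We need no product formula, no Skorohod integral and no
sewing lemma, and we quote no result on weighted variations.

\section{Preliminaries and notation}

The letter $C$ denotes finite constants that depend only on $H$, $q$ and $f$.
We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Sums over $k$ run from
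$0$ to $N-1$ unless otherwise stated.

The facts on Wiener chaos recalled here can be found in
\cite[Chapters 1 and 2]{NP}. We view $B$ as an isonormal process over the
Hilbert space $\HH$ generated by the functions
$\varepsilon_t=\mathbf 1_{[0,t]}$, with
\[
\langle\varepsilon_s,\varepsilon_t\rangle=E[B_sB_t]
=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
\]
Thus $X_k=B(h_k)$, where $h_k=N^H(\varepsilon_{t_{k+1}}-\varepsilon_{t_k})$ is
a unit vector. Each square integrable functional of $B$ has an orthogonal
expansion $U=\sum_{\ell\ge0}I_\ell(u_\ell)$ with symmetric kernels
$u_\ell\in\HH^{\otimes\ell}$, and $E[U^2]=\sum_\ell\ell!\|u_\ell\|^2$.
Moreover, $I_q(h^{\otimes q})=q!H_q(B(h))$ when $\|h\|=1$. On a fixed chaos,
the $L^p$ norms, $2\le p<\infty$, are equivalent (hypercontractivity).

Let $D$ be the Malliavin derivative, and let $\D^{p,2}$ be the Sobolev space
with norm $\|U\|_{p,2}^2=\sum_{j=0}^pE\|D^jU\|^2$. Polynomials in finitely
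many variables $B(h)$ are dense in it. We have
$E\|D^jU\|^2=\sum_\ell\ell(\ell-1)\cdots(\ell-j+1)\,\ell!\|u_\ell\|^2$, and
$(\ell+p)!/\ell!$ is a polynomial of degree $p$ in $\ell$. Hence
\begin{equation}\label{norm}
\sum_\ell(\ell+p)!\,\|u_\ell\|^2\le C\|U\|_{p,2}^2,\qquad p\le q.
\end{equation}
We write $\partial_kU=\langle DU,h_k\rangle$ for the derivative in the
direction $h_k$. It maps $I_\ell(u_\ell)$ to
$\ell I_{\ell-1}(u_\ell\otimes_1h_k)$, where $\otimes_r$ denotes the
contraction of $r$ indices. So, for polynomials $U=\sum I_\ell(u_\ell)$ and
$G=\sum I_\ell(g_\ell)$,
\begin{equation}\label{dual}
E[U\,\partial_k^pG]=\sum_\ell(\ell+p)!\,
\langle g_{\ell+p},u_\ell\otimes h_k^{\otimes p}\rangle,
\qquad E[\partial_k^qG]=q!\,E[G\,H_q(X_k)].
\end{equation}
The second identity is the case $U=1$, $p=q$ of the first.

Under $(\mathbf A_q)$, the chain rule, applied after a smooth cutoff of $f$,
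gives $D^jf^{(r)}(B_t)=f^{(r+j)}(B_t)\,\varepsilon_t^{\otimes j}$ for
$r+j\le q$. Each process $f^{(i)}(B)$, $i\le q$, has continuous paths and is
bounded in $L^4$, so it is continuous in $L^2$. Therefore
$t\mapsto f^{(r)}(B_t)$ is continuous, hence bounded, from $[0,1]$ to
$\D^{q-r,2}$, and
\begin{equation}\label{omega}
\omega_m:=\max_{0\le r\le q}\ \sup_{|t-s|\le2^{-m}}
\big\|f^{(r)}(B_t)-f^{(r)}(B_s)\big\|_{q-r,2}\longrightarrow0
\qquad(m\to\infty).
\end{equation}

Put $\alpha=H(2H-1)$ and $\lambda_p=\sum_{|j|<N}|\rho(j)|^p$. By Taylor's
formula, $\rho(j)=(\alpha+o(1))|j|^{2H-2}$ as $|j|\to\infty$. Consequently
\begin{equation}\label{cn}
N\lambda_q\le Cc_n^2,\qquad\text{where}\quad
c_n=\begin{cases}
N^{1/2}&\text{if }H<1-\frac1{2q},\\
(nN)^{1/2}&\text{if }H=1-\frac1{2q},\\
N^{1-q(1-H)}&\text{if }H>1-\frac1{2q}.
\end{cases}
\end{equation}

The following inequality is our only tool for handling weights.

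\begin{lemma}\label{key}
For any $F_0,\dots,F_{N-1}\in\D^{q,2}$,
\[
\Big\|\sum_k\Big(F_kH_q(X_k)-\frac1{q!}\,\partial_k^qF_k\Big)\Big\|_2
\le C\sum_{p=1}^q\sqrt{N\lambda_p}\ \max_k\|\partial_k^{q-p}F_k\|_{p,2}.
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that the $F_k$ are polynomials. Let
$G=\sum I_\ell(g_\ell)$ be the sum on the left. By \eqref{dual} and the
Leibniz rule,
\[
q!\,E[G^2]=\sum_kE\big[\partial_k^q(GF_k)-G\,\partial_k^qF_k\big]
=\sum_{p=1}^q\binom qp\sum_kE\big[\partial_k^{q-p}F_k\ \partial_k^pG\big].
\]
Fix $p$. Write $U_k=\partial_k^{q-p}F_k=\sum_\ell I_\ell(u_{k,\ell})$ and
$w_\ell=\sum_ku_{k,\ell}\otimes h_k^{\otimes p}$. By \eqref{dual} and the
Cauchy--Schwarz inequality,
\[
\sum_kE[U_k\,\partial_k^pG]=\sum_\ell(\ell+p)!\,\langle g_{\ell+p},w_\ell\rangle
\le\|G\|_2\Big(\sum_\ell(\ell+p)!\,\|w_\ell\|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality again and \eqref{norm},
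\[
\sum_\ell(\ell+p)!\,\|w_\ell\|^2
=\sum_{k,k'}\rho(k-k')^p\sum_\ell(\ell+p)!\,\langle u_{k,\ell},u_{k',\ell}\rangle
\le CN\lambda_p\max_k\|U_k\|_{p,2}^2.
\]
It remains to divide by $\|G\|_2$.
\end{proof}

We turn to the unweighted sums
\[
S_n(t)=c_n^{-1}\sum_{0\le k<\lfloor Nt\rfloor}H_q(X_k),\qquad t\in[0,1].
\]
Like \cite{NNT}, we rely here on the fourth moment theorem of Nualart, Peccati
and Tudor \cite{NuPe,PT}, which we use in the following form (see
\cite[Theorems 5.2.7 and 6.2.3]{NP}).

\begin{quote}
Let $Y_n=(I_q(g_n^1),\dots,I_q(g_n^d))$ with symmetric kernels. Suppose that
the covariance matrix of $Y_n$ tends to $\Sigma$, and that
$\|g_n^i\otimes_rg_n^i\|\to0$ for all $i$ and $1\le r\le q-1$. Then, for any
$e_1,\dots,e_l\in\HH$, the vector $(B(e_1),\dots,B(e_l),Y_n)$ converges in law
to $(B(e_1),\dots,B(e_l),Y)$, where $Y\sim\mathcal N(0,\Sigma)$ is independent
of $B$.
\end{quote}

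\begin{lemma}\label{clt}
If $H\le1-\frac1{2q}$ and $M=2^m$ is fixed, then, in $C[0,1]\times\R^{M+1}$,
\[
\big(B,(S_n(j/M))_{0\le j\le M}\big)\ \law\
\big(B,(\sigma_{H,q}W_{j/M})_{0\le j\le M}\big).
\]
\end{lemma}

\begin{proof}
Let $s<t$ be multiples of $1/M$, let $n\ge m$, and put $L=N(t-s)$. Then
\[
E\big(S_n(t)-S_n(s)\big)^2
=\frac L{q!\,c_n^2}\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)\rho(j)^q
\longrightarrow\sigma_{H,q}^2(t-s).
\]
For $H<1-\frac1{2q}$ this is dominated convergence. For $H=1-\frac1{2q}$ we
have $\rho(j)^q\sim\alpha^q/|j|$, so the sum is equivalent to
$2\alpha^qn\log2$. By polarization, the covariances converge to those of
$\sigma_{H,q}W$.

The kernel of $S_n(t)$ is $g_n=(q!\,c_n)^{-1}\sum_{k<Nt}h_k^{\otimes q}$. Let
$1\le r\le q-1$. Summing first over $i$ by H\"older's inequality, we get
\begin{align*}
\|g_n\otimes_rg_n\|^2
&\le c_n^{-4}\sum_{i,j,k,l=0}^{N-1}
|\rho(i-j)|^r|\rho(i-k)|^{q-r}|\rho(k-l)|^r|\rho(j-l)|^{q-r}\\
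&\le c_n^{-4}N\lambda_q\lambda_r\lambda_{q-r}
\le Cc_n^{-2}\lambda_r\lambda_{q-r}.
\end{align*}
Set $\beta=\min(2-2H,\frac2{2q-1})$. Then $|\rho(j)|\le C(1+|j|)^{-\beta}$ and
$(q-1)\beta<1$, so $\lambda_r\lambda_{q-r}\le CN^{2-q\beta}$. This is
$o(c_n^2)$, because $q\beta>1$ if $H<1-\frac1{2q}$, while $q\beta=1$ and
$c_n^2=nN$ at the endpoint. The theorem quoted above now gives convergence of
the finite-dimensional distributions. Tightness holds since the first
component does not depend on $n$ and the others are bounded in $L^2$.
\end{proof}

\begin{lemma}\label{nclt}
If $H>1-\frac1{2q}$, then $S_n(t)$ converges in $L^4$ for each $t\in[0,1]$.
The limit process has a version whose paths are H\"older continuous of some
order greater than $\frac12$.
\end{lemma}

\begin{proof}
The covariance of two increments of $B$ is the integral of
$K(x,y)=\alpha|x-y|^{2H-2}$ over the corresponding rectangle, and
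$K\in L^q([0,1]^2)$ by the assumption on $H$. Let $K_{n,n'}$ be obtained by
averaging $K$ over each cell of the $2^{-n}\times2^{-n'}$ grid. These averaging
operators are contractions of $L^q$, and they converge to the identity on
continuous functions. Hence $K_{n,n'}\to K$ in $L^q$ as $n,n'\to\infty$, and
\[
q!\,E[S_n(s)S_{n'}(t)]
=\int_0^{\lfloor2^ns\rfloor2^{-n}}\!\!\int_0^{\lfloor2^{n'}t\rfloor2^{-n'}}
K_{n,n'}^q\,dy\,dx\longrightarrow\int_0^s\!\!\int_0^tK^q\,dy\,dx.
\]
So $S_n(t)$ is a Cauchy sequence in $L^2$, and its limits satisfy
$E(Z_t-Z_s)^2=C|t-s|^{2\gamma}$ with $\gamma=1-q(1-H)>\frac12$. All these
variables lie in the $q$th chaos, so hypercontractivity and Kolmogorov's
criterion finish the proof.
\end{proof}

\begin{definition}\label{hermite}
For $H>1-\frac1{2q}$, the Hermite process $Z^{(q)}$ is the continuous version
of $t\mapsto\lim_nS_n(t)$.
\end{definition}

This is the process of \cite[Definition 7]{NNT}.

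\section{Proof of the main results}

For $0\le m\le n$, let $M=2^m$ and $\tau_k=\lfloor Mt_k\rfloor/M$. The
variation with frozen weights is
\begin{equation}\label{frozen}
V_{n,m}=\sum_kf(B_{\tau_k})H_q(X_k)
=c_n\sum_{j=0}^{M-1}f(B_{j/M})
\Big(S_n\big(\tfrac{j+1}M\big)-S_n\big(\tfrac jM\big)\Big).
\end{equation}
Recall that $T_n$ is given by \eqref{drift}, so that
$\|T_n\|_2\le CN^{1-qH}$.

\begin{proposition}\label{freeze}
Let $H\in(0,1)$ and assume $(\mathbf A_q)$. There is a sequence $\eta_m\to0$
such that, for all $n\ge1$ and $0\le m\le n$,
\[
\|V_n-T_n-V_{n,m}\|_2\le c_n\big(\eta_m+CN^{-H}\big)+CM.
\]
In particular, $\limsup_{n}c_n^{-1}\|V_n-T_n-V_{n,m}\|_2\le\eta_m$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{key} to $F_k=f(B_{t_k})-f(B_{\tau_k})$, for which
$\sum_kF_kH_q(X_k)=V_n-V_{n,m}$. For $0\le r\le q$, with the convention
$0^0=1$,
\begin{equation}\label{der}
\partial_k^rF_k=a_k^r\,f^{(r)}(B_{t_k})-b_k^r\,f^{(r)}(B_{\tau_k}),
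\end{equation}
where $a_k=E[B_{t_k}X_k]$ and $b_k=E[B_{\tau_k}X_k]$. Put
$\psi(d)=(d+1)^{2H}-d^{2H}$ and $d_k=N(t_k-\tau_k)$. Then $d_k\le k$, and
$d_k$ takes each of the values $0,\dots,N/M-1$ exactly $M$ times. The
covariance of $B$ gives
\[
a_k=\tfrac12N^{-H}\big(\psi(k)-1\big),\qquad
b_k=\tfrac12N^{-H}\big(\psi(k)-\psi(d_k)\big).
\]

\emph{Case $H\le\frac12$.} Here $0<\psi(k)\le\psi(d_k)\le1$, so
$|a_k|,|b_k|\le N^{-H}$. By \eqref{omega} and \eqref{der}, we have
$\|F_k\|_{q,2}\le\omega_m$, and $\|\partial_k^{q-p}F_k\|_{p,2}\le CN^{-H}$ for
$p<q$. Since $\lambda_p\le\lambda_1\le C$ for $p\ge1$, Lemma \ref{key} yields
\[
\Big\|V_n-V_{n,m}-\frac1{q!}\sum_k\partial_k^qF_k\Big\|_2
\le C\sqrt N\,\big(\omega_m+N^{-H}\big).
\]
Next, both $|a_k+\frac12N^{-H}|$ and $|b_k|$ are at most $N^{-H}\psi(d_k)$.
Using \eqref{der} with $r=q$, then a telescoping sum and $q\ge2$, we obtain
\[
\Big\|\frac1{q!}\sum_k\partial_k^qF_k-T_n\Big\|_2
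\le CN^{-qH}\sum_k\psi(d_k)=CN^{-qH}M(N/M)^{2H}\le CM.
\]
The claim follows with $\eta_m=C\omega_m$.

\emph{Case $H>\frac12$.} Now $\psi$ is increasing and
$1\le\psi(d)\le2(d+1)^{2H-1}$. With $\theta=N^{H-1}$, this gives
$0\le b_k\le a_k\le\theta$ and $a_k-b_k\le\theta M^{1-2H}$. Hence, by
\eqref{omega} and \eqref{der},
\[
\|\partial_k^{q-p}F_k\|_{p,2}\le C\theta^{q-p}\big(\omega_m+M^{1-2H}\big),
\qquad0\le p\le q.
\]
The function $\rho$ is positive by strict convexity, and
$\rho(j)\sim\alpha|j|^{2H-2}$. So $\theta^2\le C\rho(j)$ for $|j|<N$, and
\[
N\lambda_p\,\theta^{2(q-p)}\le CN\lambda_q\le Cc_n^2,\qquad0\le p\le q.
\]
Thus each term on the right of Lemma \ref{key} is at most
$Cc_n(\omega_m+M^{1-2H})$. The case $p=0$ gives the same bound for
$\|\sum_k\partial_k^qF_k\|_2$, because $N\le\sqrt{N\lambda_0}$. Finally,
$\|T_n\|_2\le C$ since $qH>1$. The claim follows with
$\eta_m=C(\omega_m+M^{1-2H})$.
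\end{proof}

\subsection{Proof of Theorem \ref{main} for $H<\frac1{2q}$}

Take $m=0$. Then $V_{n,0}=f(0)\sum_kH_q(X_k)$ has $L^2$ norm at most
$C\sqrt{N\lambda_q}\le C\sqrt N$. Proposition \ref{freeze} therefore gives
\[
N^{qH-1}\|V_n-T_n\|_2\le CN^{qH-1/2}\longrightarrow0.
\]
Since $f^{(q)}(B)$ is continuous in $L^2$, its Riemann sums converge, and
\begin{equation}\label{riemann}
N^{qH-1}T_n=\frac{(-1)^q}{2^qq!}\,\frac1N\sum_kf^{(q)}(B_{t_k})
\ \ltwo\ \frac{(-1)^q}{2^qq!}\int_0^1f^{(q)}(B_s)\,ds.
\end{equation}
This proves point {\bf 1}.\qed

\subsection{Proof of Theorem \ref{main} for $H>1-\frac1{2q}$: the non-central limit}

Set $R_m=\sum_{j<M}f(B_{j/M})\big(Z^{(q)}_{(j+1)/M}-Z^{(q)}_{j/M}\big)$. The
weights belong to $L^4$, so \eqref{frozen} and Lemma \ref{nclt} show that
$V_{n,m}/c_n\to R_m$ in $L^2$ as $n\to\infty$. Also $T_n/c_n\to0$ in $L^2$. By
Proposition \ref{freeze},
\[
\limsup_n\|V_n/c_n-R_m\|_2\le\eta_m.
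\]
It follows that $\|R_m-R_{m'}\|_2\le\eta_m+\eta_{m'}$. So $R_m$ has a limit in
$L^2$, and $V_n/c_n$ has the same limit. The paths of $f(B)$ and of $Z^{(q)}$
are H\"older continuous of orders greater than $\frac12$. By Young's theorem
\cite{Yo}, the Riemann sums $R_m$ then converge almost surely to
$\int_0^1f(B_s)\,dZ_s^{(q)}$. This identifies the limit and proves point
{\bf 4}.\qed

\subsection{Proof of Theorem \ref{main} for $\frac1{2q}<H\le1-\frac1{2q}$: the central limit}

We first assume only that $H\le1-\frac1{2q}$. Put
\[
J=\sigma_{H,q}\int_0^1f(B_s)\,dW_s,\qquad
J_m=\sigma_{H,q}\sum_{j<M}f(B_{j/M})\big(W_{(j+1)/M}-W_{j/M}\big).
\]
The It\^o isometry gives $\|J-J_m\|_2\le C\omega_m$. By \eqref{frozen}, Lemma
\ref{clt} and the continuous mapping theorem, $(B,V_{n,m}/c_n)$ converges in
law to $(B,J_m)$. Let $\Phi$ be bounded and $1$-Lipschitz on $C[0,1]\times\R$.
By Proposition \ref{freeze},
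\[
\limsup_n\big|E\Phi\big(B,(V_n-T_n)/c_n\big)-E\Phi(B,J)\big|
\le\eta_m+C\omega_m.
\]
Letting $m\to\infty$, we obtain
\begin{equation}\label{general}
\big(B,(V_n-T_n)/c_n\big)\ \law\ (B,J).
\end{equation}
If moreover $H>\frac1{2q}$, then $\|T_n\|_2/c_n\le CN^{1/2-qH}\to0$. This
proves points {\bf 2} and {\bf 3}.\qed

\subsection{Proof of Proposition \ref{extra}}

The first assertion is \eqref{general}. If $H=\frac1{2q}$, then
$T_n/c_n=N^{qH-1}T_n$. By \eqref{riemann}, this converges in $L^2$ to a
continuous functional of the path of $B$, which may therefore be added to the
second component in \eqref{general}.\qed

\end{document}
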